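\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathcal]{eucal}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{exes}[theo]{{\bfseries Examples}}

\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\def\G{\mathcal G}
\def\U{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}{{\bfseries Proof:} }
\newcommand{\epf}{\par $\Box$ \vspace{.5cm}\par}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Compactifications Which Preserve the Chain Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

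\section{Introduction}

A continuous map $f$ of a compact space carries two classical enlargements of
its orbit relation. Conley's relation $\CC f$ joins $x$ to $y$ when there are
pseudo-orbits from $x$ to $y$ with arbitrarily small jumps \cite{C}.
Auslander's relation $\G f$ is the least closed, transitive relation
containing $f$ \cite{Au}. Between them lie Easton's strong chain relations, for
which the sum of the jumps must be small \cite{E}. Building on the barrier
functions of Fathi and Pageault \cite{FP}, Akin and Wiseman \cite{AW},
\cite{AW19} carried these notions over to relations on uniform spaces. We use
their notation.

Let $(X,\U)$ be a Hausdorff uniform space, and let $\Gamma(\U)$ be the set of
its bounded, uniformly continuous pseudo-metrics. For a relation
$f \subset X \times X$ we write $|f| = \{x : (x,x) \in f\}$ and
$f|H = f \cap (H \times H)$. The diagonal is $1_X$, maps are identified with
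their graphs, and in $g \circ f$ the relation $f$ is applied first. A
\emph{chain} for $f$ from $x$ to $y$ is a sequence
$(a_1,b_1), \dots, (a_n,b_n)$ in $f$ with $n \geq 1$. Its \emph{jumps} with
respect to a pseudo-metric $d$ are
$$d(x,a_1),\ d(b_1,a_2),\ \dots,\ d(b_{n-1},a_n),\ d(b_n,y).$$
Let $\ell^f_d(x,y)$ be the infimum over all chains of the sum of the jumps, and
$m^f_d(x,y)$ the infimum of the largest jump. The zero sets of these functions
are $\A_d f$ and $\CC_d f$, taken to be empty if $f$ is. The Aubry-Mather
relation and the Conley relation are
$$\A_\U f = \bigcap_{d \in \Gamma(\U)} \A_d f, \qquad
  \CC_\U f = \bigcap_{d \in \Gamma(\U)} \CC_d f .$$
Both are closed and transitive, contain $f$, and are unchanged when $f$ is
replaced by its closure. On a compact space they are $\G f$ and $\CC f$.

A \emph{compactification} is a compact Hausdorff space $Y$ with $X$ as a dense
subspace. We call it \emph{uniform} if the inclusion of $(X,\U)$ in $Y$ is
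uniformly continuous, that is, if $Y$ is the completion for a totally bounded
uniformity contained in $\U$. With $\bar f$ the closure of $f$ in $Y \times Y$,
we call $Y$ \emph{faithful} for $f$ when
\begin{equation}\label{faithful}
\G \bar f \cap (X \times X) = \A_\U f \quad \text{and} \quad
\CC \bar f \cap (X \times X) = \CC_\U f .
\end{equation}

Theorem 1.2 of \cite{AW} gives a closed relation on a second countable space a
metrizable uniform compactification in which the second equation holds and the
first holds off the diagonal. The first is obtained in full when $f$ is upper
semicontinuous with compact values (cusc). When $f$ is a \emph{uniformly
continuous} map, $\bar f$ can be made a map. We examine each of these three
hypotheses.

In Section 2 we remove second countability and the cusc condition. This takes
only a small change in the functions used in \cite{AW}.

\begin{theo}\label{relations} Let $(X,\U)$ be a Hausdorff uniform space whose
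topology has weight at most $\kappa$, an infinite cardinal. Given at most
$\kappa$ relations on $X$ and at most $\kappa$ uniformly continuous maps on
$X$, there is a uniform compactification of weight at most $\kappa$ which is
faithful for each of the relations and to which each of the maps extends
continuously. Those maps which are uniform isomorphisms extend to
homeomorphisms. \end{theo}

Uniform continuity is the serious restriction. For the Euclidean metric it
excludes every nonlinear polynomial map of $\R^n$, and a change of metric may
change the chain relations. Sections 3 to 5 prove our main result.

\begin{theo}\label{maps} Let $f$ be a continuous map on a second countable
Hausdorff uniform space $(X,\U)$. Assume that $X$ is the union of nonempty sets
$B_1, B_2, \dots$ such that
\begin{itemize}
\item[(i)] $B_{n+1}$ contains $f(B_n)$ and $U_n(B_n)$ for some $U_n \in \U$;
\item[(ii)] $f$ is uniformly continuous on each $B_n$;
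\item[(iii)] $X = B_1 \cup \ol{f(X)}$.
\end{itemize}
There is a metrizable compactification $Z$, faithful for $f$, such that
$\bar f$ is a continuous map on $Z$ and the inclusion of each $B_n$ in $Z$ is
uniformly continuous. If $f$ is a homeomorphism and $f^{-1}$ also satisfies (i)
and (ii), then $\bar f$ can be made a homeomorphism. \end{theo}

The choice $B_n = X$ is the case treated in \cite{AW}. Using balls, we cover
any map of a separable metric space which has dense image and is bounded and
uniformly continuous on bounded sets. Using compact sets, we need no condition
at all relating $f$ to $\U$.

\begin{cor}\label{lc} Let $X$ be a locally compact, second countable Hausdorff
space with any compatible uniformity. Every homeomorphism of $X$ extends to a
homeomorphism of a faithful metrizable compactification. Every continuous map
whose image is dense outside some compact set extends to a continuous map of a
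faithful metrizable compactification. \end{cor}

One would like this for every continuous map of every separable metric space.
In Section 5 we show that this is false. The corollary fails for a
homeomorphism of a Polish space, and it fails on a locally compact space
without the condition on the image. Nor can $Z$ be required to be uniform, even
for an analytic diffeomorphism of the plane. We do not know whether Theorem
\ref{maps} has an analogue for uncountable weight.

Besides \cite{AW}, the closest earlier work is that of Akin and Auslander
\cite{AA} on locally compact, $\sigma$-compact spaces. They construct
compactifications which preserve $\G f$, and others which preserve $\CC_\U f$.
To extend a map to the latter they too assume uniform continuity. For the
former they show how to make the points at infinity fixed, and we borrow this
idea of stopping at infinity. For $\G f$ it is only necessary to avoid creating
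new pairs. For a general $\U$ we must also avoid losing old ones, since
extending $f$ tends to pull apart the points at infinity between which the
chains jump.

In Section 6 we turn to the remaining relation of \cite{AW}. On a compact
metrizable space the Ma\~n\'e relation $\W f$ is the union of the $\A_d f$ over
the compatible metrics $d$. Fathi and Pageault computed $|\W f|$ for
homeomorphisms \cite[Theorem 3.5]{FP}. Wiseman described $\W f$ by
neighborhoods of the diagonal \cite{W}, and \cite[Theorem 8.3]{AW} computes it
for continuous maps with $f^{-1}(|f|) = |f|$. We compute it in general, and so
obtain its behavior under compactification.

\begin{theo}\label{mane} For every relation $f$ on a compact metrizable space
$X$,
$$\W f \ = \ \bar f \cup \CC(f \setminus 1_X).$$
Moreover, the compatible metrics $d$ with $\A_d f = \W f$ form a residual
subset of the space of continuous pseudo-metrics with the sup norm. \end{theo}

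\section{Compactifications for General Relations}

A \emph{Lyapunov function} for $f$ is a continuous real function $L$ with
$L(a) \leq L(b)$ for $(a,b) \in f$. It is then a Lyapunov function for $\G f$.
A uniformly continuous $e : X \to [0,1]$ is \emph{elementary} for $f$ if
$e(a) = 0$ or $e(b) = 1$ for every $(a,b) \in f$. Here are the known facts
which we will use.

\begin{prop}\label{known} \begin{enumerate}
\item[(a)] In a uniform compactification, $\A_\U f \subset \G \bar f$ and
$\CC_\U f \subset \CC \bar f$.

\item[(b)] A function which is elementary for $f$ is elementary for $\CC_\U f$.
If $(x,y) \notin \CC_\U f$, then some elementary $e$ has $e(x) > 0$ and
$e(y) < 1$. If also $x \neq y$, we can have $e(x) = 1$ and $e(y) = 0$.

\item[(c)] Let $R$ be a closed, transitive relation on a compact Hausdorff
space, and $Q_0, Q_1$ be disjoint closed sets with
$R \cap (Q_1 \times Q_0) = \emptyset$. Some Lyapunov function for $R$ with
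values in $[0,1]$ is $0$ on $Q_0$ and $1$ on $Q_1$.

\item[(d)] Let $F$ be a closed relation on a compact Hausdorff space and $R$ be
$\G F$ or $\CC F$. Then $R = F \cup (R \circ F) = F \cup (F \circ R)$. If $F$
is a map, it maps each $R \cap R^{-1}$ equivalence class in $|R|$ onto itself.
\end{enumerate} \end{prop}

In \cite{AW}, see Propositions 5.5 and 6.12 for (a), Theorems 5.16(e) and 5.18
for (b), and Propositions 6.10 and 6.11(e) for (d). Part (c) is due to Nachbin
\cite{N}; see \cite[Theorem 6.7]{AW}.

Let $\B(X,\U)$ denote the bounded, uniformly continuous real functions.

\begin{lem}\label{family} If $X$ has weight at most $\kappa$ and $f$ is a
relation on $X$, there is a set $S_f \subset \B(X,\U)$ of cardinality at most
$\kappa$ such that every uniform compactification to which the members of $S_f$
extend continuously is faithful for $f$. \end{lem}

\pf We may assume $f \neq \emptyset$. For $(x,y) \notin \A_\U f$ choose
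$d \in \Gamma(\U)$ with $\ell^f_d(x,y) > 0$ and define
$$u(z) = \ell^f_d(z,y), \qquad v(z) = \min(u(z), d(z,y)).$$
The function $v$ is the one used in \cite{AW}. By keeping $u$ as well we will
control the diagonal. Both are bounded and $d$ Lipschitz, and
$u(x) > 0 = v(y)$. If $(a,b) \in f$, then $u(a) \leq v(b)$, because $(a,b)$ is
a chain by itself and can also be put in front of any chain from $b$ to $y$.

Suppose $u$ and $v$ extend to a compactification $Y$. The relation
$\{(p,q) : u(p) \leq v(q)\}$ on $Y$ is closed and contains $f$. It is
transitive since $v \leq u$. Hence $\G \bar f$ misses the open neighborhood
$\{(p,q) \in X \times X : u(p) > v(q)\}$ of $(x,y)$.

For $(x,y) \notin \CC_\U f$ take $e$ from Proposition \ref{known}(b). If $e$
extends to $Y$, the extension is elementary for $\bar f$ and so for
$\CC \bar f$. Hence $\CC \bar f$ misses the open neighborhood
$\{(p,q) \in X \times X : e(p) > 0,\ e(q) < 1\}$ of $(x,y)$.

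As $X \times X$ has weight at most $\kappa$, the complements of $\A_\U f$ and
$\CC_\U f$ are covered by at most $\kappa$ neighborhoods of the respective
kinds. Let $S_f$ consist of the functions which define them. This gives the
inclusions $\subset$ in (\ref{faithful}), and Proposition \ref{known}(a) gives
the others.
\epf

If $S \subset \B(X,\U)$ distinguishes points from closed sets, then the closure
of the image of $X$ in $\R^S$ is a uniform compactification. We denote it by
$Y_S$.
\vspace{.3cm}

{\bfseries Proof of Theorem \ref{relations}:} Add to the given maps the
inverses of those which are uniform isomorphisms. Begin with at most $\kappa$
members of $\B(X,\U)$ which distinguish points from closed sets, together with
the sets $S_f$ for the given relations. Close this collection under composition
with the maps, obtaining a set $S$ of cardinality at most $\kappa$. Then $Y_S$
is faithful by Lemma \ref{family}, and each map extends, one coordinate at a
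time.
\epf

\section{Closed Relations on Compact Metric Spaces}

In this section $F$ is a closed relation on a compact metric space $Y$. For
$H \subset Y$ the relations $\G(F|H)$ and $\CC(F|H)$ are computed in the
subspace $H$.

\begin{lem}\label{sequence} There are Lyapunov functions $L_i : Y \to [0,1]$
for $F$, $i \in \N = \{1,2,\dots\}$, and a set $I \subset \N$ with $L_i$
elementary for $i \in I$, such that
\begin{itemize}
\item if $(p,q) \notin 1_Y \cup \G F$, then $L_i(p) > L_i(q)$ for some $i$;
\item if $(p,q) \notin 1_Y \cup \CC F$, then $L_i(p) = 1$ and $L_i(q) = 0$ for
some $i \in I$.
\end{itemize} \end{lem}

\pf For a single pair use Proposition \ref{known}(c) or (b). In the second case
replace $e$ by the elementary function $\min(1,\max(0,3e-1))$. Each function
now serves for a neighborhood of its pair, and countably many of these
neighborhoods suffice.
\epf

\begin{lem}\label{witness} \begin{enumerate}
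\item[(a)] If $(x,y) \in \G F$, then $(x,y) \in \G(F|H)$ for some countable set
$H$.
\item[(b)] If $(x,y) \in \CC F$, then $(x,y) \in \CC(F|H)$ for some compact set
$H$ on which each elementary function for $F$ takes at most three values.
\end{enumerate} \end{lem}

\pf (a) The relation $\G(F|H)$ increases with $H$, and a countable union of
countable sets is countable. So the union of the $\G(F|H)$ over countable $H$
is transitive and sequentially closed. It contains $F$ and therefore $\G F$.

(b) Take a sequence of chains from $x$ to $y$ whose largest jumps tend to $0$.
Regarded as finite subsets of $F$, they may be assumed to converge in the
Hausdorff metric to a compact set $F_\infty \subset F$. Let $H$ consist of $x$,
$y$ and both coordinates of all the pairs in $F_\infty$. Replacing each pair of
a chain by a nearest pair of $F_\infty$ shows that $(x,y) \in \CC(F|H)$.

Distinct points $p,q \in H$ are limits of points from the lists
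$x,a_1,b_1,\dots,b_n,y$. Passing to a subsequence and interchanging $p$ and $q$
if necessary, we may assume the point near $p$ comes first. Eventually the two
are too far apart to be the ends of one jump, and so the part of the list from
one to the other contains a pair $(a_i,b_i)$. Hence $(p,q) \in \CC F$. Thus an
elementary function has its value in $(0,1)$ at no more than one point of $H$.
\epf

\begin{lem}\label{gap} Let $R$ be a closed, transitive relation on a compact
metric space $H$. Let $Q_0, Q_1$ be disjoint closed sets with
$|R| \subset Q_0 \cup Q_1$. If $R$ misses $Q_1 \times Q_0$, then so does
$\CC R$. \end{lem}

\pf Let $M_0$ be the function of Proposition \ref{known}(c), let $\{L_i\}$ be
the sequence of Lemma \ref{sequence} for $R$, and put
$M = 3M_0 + \sum_i 2^{-i} L_i$. This is a Lyapunov function with $M \leq 1$ on
$Q_0$ and $M \geq 3$ on $Q_1$. If $(p,q) \in R$ and $M(p) = 2$, then
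$p \notin |R|$. So $(q,p) \notin 1_H \cup R$ and $M(q) > 2$. By compactness
there is $\delta > 0$ such that $(p,q) \in R$ and $M(p) \geq 2$ imply
$M(q) \geq 2 + \delta$. A chain which starts in $Q_1$ and has sufficiently
small jumps therefore remains in $\{M > 2\}$.
\epf

\section{Slowing Down at Infinity}

This section is devoted to the proof of the following.

\begin{theo}\label{core} Let $X$ be an open, dense subset of a compact metric
space $Y$. Let $f$ be a continuous map on $X$ whose image is dense outside some
compact subset of $X$, and let $F$ be the closure of $f$ in $Y \times Y$. There
is a metrizable compactification $Z$ of $X$ to which $f$ extends as a
continuous map $g$, with
$$(\G g)|X = (\G F)|X \quad \text{and} \quad (\CC g)|X = (\CC F)|X.$$
If $f$ is a homeomorphism, then so is $g$. \end{theo}

Along an orbit the Lyapunov functions for $F$ trace out a monotone polygonal
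arc in the Hilbert cube. We will move along the same arc at a speed which tends
to zero at infinity. In this way points of $Y \setminus X$ give rise to fixed
points of $g$, at which the chains can make their jumps. To prevent new chains
from creeping along these fixed points, we then cut at one level of each
elementary function.

\subsection*{The construction}
Write $f^j x$ for $f^j(x)$. Choose compact sets $K_n$ with union $X$ such that
$X \subset K_1 \cup \ol{f(X)}$ and $K_n \cup f(K_n) \subset K_{n+1}^\circ$.
Choose continuous $w_n : X \to [0,1]$ equal to $0$ on $K_n$ and to $1$ off
$K_{n+1}$, and let $r = (1 + \frac12 \sum_n w_n)^{1/2}$. This function is
continuous, has compact sublevel sets and is $1$ on $K_1$. Since
$w_{n+2} \circ f \leq w_n$,
\begin{equation}\label{growth}
r(f^j x)^2 \ \leq \ r(x)^2 + j \qquad \text{for } j \geq 0.
\end{equation}

Take $\{L_i\}$ and $I$ from Lemma \ref{sequence} and let
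$L = (L_i) : Y \to [0,1]^\N$. Order the cube coordinatewise, metrize it by
$\|\xi\| = \sum_i 2^{-i}|\xi_i|$, and put $h(p) = \|L(p)\| \in [0,1]$. For
$x \in X$ let $\gamma(x)$ be the union of the line segments from $L(f^j x)$ to
$L(f^{j+1}x)$ for $j \geq 0$. This set is totally ordered, and so the norm maps
it isometrically, and in order, onto an interval with left end $h(x)$. Also
$\gamma(fx) \subset \gamma(x)$. Define
\begin{equation}\label{defk}
k(x) \ = \ \max_{j \geq 0} \ \Big[ h(f^j x) - \frac{j}{r(f^j x)} \Big].
\end{equation}
By (\ref{growth}), each point has a neighborhood on which all the terms beyond
some index $N$ are negative. So $k$ is continuous, and
$h \leq k \leq h \circ f^N$ on this neighborhood. Let $\Phi(x)$ be the point of
$\gamma(x)$ with norm $k(x)$. It lies on one of the first $N$ segments. Hence,
if $x_\nu \to x$, every limit point of $\Phi(x_\nu)$ lies on $\gamma(x)$ and
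has norm $k(x)$. Thus $\Phi = (\Phi_i)$ is continuous.

\begin{lem}\label{slow} Let $x \in X$ and $m, J \in \N$.
\begin{enumerate}
\item[(a)] $L(x) \leq \Phi(x) \leq \Phi(fx)$. If $\Phi(x) = \Phi(fx)$, then
$\Phi(x) = L(x)$.
\item[(b)] If $m \geq r(f^m x)$, then $\Phi(x) \leq L(f^m x)$.
\item[(c)] If $r(f^j x) \geq J$ for $1 \leq j \leq J$, then
$\|\Phi(fx) - \Phi(x)\| \leq 1/J$.
\end{enumerate} \end{lem}

\pf All of these points lie on $\gamma(x)$, and so it is enough to compare
norms.

(a) If the maximum in (\ref{defk}) occurs at $j = 0$, then
$k(x) = h(x) \leq h(fx) \leq k(fx)$. If it occurs at $j \geq 1$, the term with
index $j-1$ for $fx$ shows that $k(fx) > k(x)$.

(b) The terms with $j \leq m$ are at most $h(f^m x)$. For $j > m$ we have
$r(f^j x)^2 \leq m^2 + (j-m) \leq j^2$, and the term is at most $0$.

(c) Choose $j$ with $k(fx) = h(f^{j+1}x) - j/r(f^{j+1}x)$. The term with index
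$j+1$ for $x$ gives $k(fx) - k(x) \leq 1/r(f^{j+1}x)$. If $j < J$, then
$r(f^{j+1}x) \geq J$ by assumption. If $j \geq J$, the same holds because
$k(fx) \geq 0$ forces $r(f^{j+1}x) \geq j$.
\epf

Next we choose the levels at which to cut. Fix countable dense subsets $D_\G$
of $(\G F)|X$ and $D_\CC$ of $(\CC F)|X$. For each pair in $D_\G$ fix a set $H$
as in Lemma \ref{witness}(a), and for each pair in $D_\CC$ fix one as in Lemma
\ref{witness}(b). For $i \in I$ the function $L_i$ takes only countably many
values on the union of these sets. Choose $c_i \in (0,1)$ different from all of
those values. Each of the chosen sets $H$ is then contained in
$$Y_0 \ = \ X \cup \{p \in Y : L_i(p) \neq c_i \text{ for all } i \in I\}.$$

For $i \in I$ we never have $\Phi_i(x) = \Phi_i(fx) = c_i$. Indeed, at most one
term of the monotone sequence $L_i(f^j x)$ lies in $(0,1)$, and so at most one
point of $\gamma(x)$ has $i^{th}$ coordinate $c_i$. We would thus have
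$\Phi(x) = \Phi(fx)$ and, by Lemma \ref{slow}(a), $L_i(x) = c_i > 0$. But then
$\Phi_i(fx) \geq L_i(fx) = 1$. So, with $t^+ = \max(t,0)$, the formula
$$e_i(x) \ = \ \frac{(\Phi_i(fx) - c_i)^+}
 {(\Phi_i(fx) - c_i)^+ + (c_i - \Phi_i(x))^+}$$
defines a continuous function on $X$, and
\begin{equation}\label{cut}
\Phi_i(x) > c_i \ \Longrightarrow \ e_i(x) = 1, \qquad
\Phi_i(fx) < c_i \ \Longrightarrow \ e_i(x) = 0.
\end{equation}
If $e_i(x) > 0$, then $\Phi_i(fx) > c_i$ and so $e_i(fx) = 1$.

Let $X_* = X \cup \{\infty\}$ be the one-point compactification. Let
$\Omega = X_* \times [0,1]^\N \times [0,1]^I$ and define $\Psi : X \to \Omega$
by $\Psi(x) = (x, \Phi(x), (e_i(x))_{i \in I})$. Let $T = \Z$ if $f$ is a
homeomorphism and $T = \{0,1,\dots\}$ otherwise. Embed $X$ in $\Omega^T$ by
$x \mapsto (\Psi(f^t x))_{t \in T}$. We define $Z$ to be the closure of the
image and $g$ to be the shift on $Z$. It extends $f$ and is a homeomorphism
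when $T = \Z$.

The coordinate at time $0$ extends $\Phi$ and the $e_i$ to $Z$. By continuity
each $\Phi_i$ is a Lyapunov function for $g$, each $e_i$ is elementary for $g$,
and (\ref{cut}) holds on $Z$ with $g$ in place of $f$. A point of $Z$ whose
$X_*$ coordinate at time $0$ is $x \in X$ must be $x$ itself. Hence $r$ extends
continuously to $Z$ with the value $\infty$ off $X$, and (\ref{growth}) holds
for $g$.

\subsection*{Fixed points at infinity}
For $q \in X$ let $n(q) = \lfloor r(q) \rfloor + 1$. Call $z \in Z$ an
\emph{ancestor} of $q$ if $g^{n(q)} z = q$. Since $n(q) > r(q)$, we may
approximate $z$ by points of $X$ and apply Lemma \ref{slow}(b), obtaining
\begin{equation}\label{ancestor}
\Phi(z) \ \leq \ L(q) \qquad \text{for every ancestor } z \text{ of } q.
\end{equation}
The compact set $K_1 \cup g(Z)$ contains $X$ and so equals $Z$. If
$r(q) \geq 2$ and $g^j w = q$ with $0 \leq j < n(q)$, then
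$r(w)^2 \geq r(q)^2 - r(q) > 1$, and so $w \in g(Z)$. Thus:
\begin{itemize}
\item[$(*)$] If $r(q) \geq 2$, then any backward orbit of $q$ with fewer than
$n(q)$ steps can be continued to an ancestor of $q$.
\end{itemize}

Define $\theta : Y_0 \to \Omega^T$ as follows. For $x \in X$ let
$\theta(x) = x \in Z$. For $p \in Y_0 \setminus X$ let $\theta(p)$ be the
constant sequence with value $(\infty, L(p), (\chi_i(p))_{i \in I})$, where
$\chi_i(p)$ is $1$ if $L_i(p) > c_i$ and $0$ if $L_i(p) < c_i$. The
restrictions of $\theta$ to $X$ and to $Y_0 \setminus X$ are continuous. The
next lemma takes the place of continuity of $\theta$ itself. Say that a
sequence \emph{escapes} to $q$ if it lies in $X$ and converges in $Y$ to
$q \in Y_0 \setminus X$.

\begin{lem}\label{approach} Suppose $\{q_\nu\}$ escapes to $q$ and $z_\nu$ is
an ancestor of $q_\nu$. There are integers $0 \leq j_\nu \leq n(q_\nu)$ with
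$g^{j_\nu} z_\nu \to \theta(q)$. \end{lem}

\pf Put $n_\nu = n(q_\nu)$, so that $r(q_\nu) < n_\nu < r(q_\nu) + 2$. Keeping
$n_\nu$ fixed, move $z_\nu$ to a nearby point of $X$ and replace $q_\nu$ by the
image of that point under $f^{n_\nu}$. This can be done so that the two
inequalities persist, the iterates of $z_\nu$ up to time $n_\nu$ move by less
than $1/\nu$ in $Z$, and $q_\nu$ moves by less than $1/\nu$ in $Y$. So we may
assume $z_\nu \in X$.

We suppress the index in $z = z_\nu$, $n = n_\nu$, $\rho = r(q_\nu)$ and
$J = \lfloor \sqrt{\rho} \rfloor$. Since $\rho \to \infty$, for large $\nu$ we
have $n \geq 2J$, and by (\ref{growth})
\begin{equation}\label{far}
r(f^j z)^2 \ \geq \ \rho^2 - n - J \ \geq \ J^2
\qquad \text{for } j \in T,\ -J \leq j \leq n.
\end{equation}
Lemma \ref{slow}(c) now gives
\begin{equation}\label{steps}
\|\Phi(f^{j+1}z) - \Phi(f^j z)\| \ \leq \ 1/J
\qquad \text{for } j \in T,\ -J \leq j \leq n - J.
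\end{equation}
By Lemma \ref{slow}(b), $k(z) \leq h(q_\nu)$. By (\ref{defk}),
$$k(f^{n-2J}z) \ \geq \ h(q_\nu) - 2J/\rho \ \geq \ h(q_\nu) - 2/J.$$
Let $j_\nu$ be the largest $j$ in $[0,n-2J]$ with $k(f^j z) \leq h(q_\nu)$, and
put $x_\nu = f^{j_\nu} z$. Then $|k(x_\nu) - h(q_\nu)| \leq 2/J$. As
$\Phi(x_\nu)$ and $L(q_\nu)$ both lie on $\gamma(z)$, their distance is at most
$2/J$.

Fix $t \in T$. Once $J \geq |t|$, (\ref{far}) and (\ref{steps}) give
$$r(f^t x_\nu) \geq J \quad \text{and} \quad
  \|\Phi(f^t x_\nu) - L(q_\nu)\| \leq (2+|t|)/J.$$
So $f^t x_\nu \to \infty$ in $X_*$ and $\Phi(f^t x_\nu) \to L(q)$. This holds
for $t+1$ as well. Since $L_i(q) \neq c_i$, (\ref{cut}) shows for each
$i \in I$ that eventually $e_i(f^t x_\nu) = \chi_i(q)$. Thus
$x_\nu \to \theta(q)$.
\epf

Every point of $Y_0 \setminus X$ is the limit of an escaping sequence. By $(*)$
and the lemma, $\theta$ maps $Y_0 \setminus X$ to fixed points of $g$ in
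$Z \setminus X$.

\begin{lem}\label{closed} \begin{enumerate}
\item[(a)] If $P \subset Z$ is closed and either $g(P) = P$ or
$g^{-1}(P) \subset P$, then $\theta^{-1}(P)$ is closed in $Y_0$.
\item[(b)] If $R$ is $\G g$ or $\CC g$, then
$\theta^* R = \{(p,q) : (\theta p, \theta q) \in R\}$ is a closed, transitive
relation on $Y_0$ which contains $F|Y_0$.
\end{enumerate} \end{lem}

\pf Because $X$ is open, any sequence $p_\nu \to p$ in $Y_0$ has a subsequence
which either escapes or satisfies $\theta p_\nu \to \theta p$. We pass to
subsequences freely.

(a) We need only consider a sequence in $P \cap X$ which escapes to some $p$.
Under either hypothesis, using $(*)$ for the second, its terms eventually have
ancestors such that the intervening orbit segments lie in $P$. Lemma
\ref{approach} gives $\theta p \in P$.

(b) Transitivity is clear, and $f \subset \theta^* R$. Since $F|Y_0$ is the
closure of $f$ in $Y_0 \times Y_0$, it remains to show that $\theta^* R$ is
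closed. Let $(p_\nu,q_\nu) \in \theta^* R$ converge to
$(p,q) \in Y_0 \times Y_0$.

There are points $p'_\nu \to \theta p$ in $Z$ with
$(p'_\nu, \theta p_\nu) \in 1_Z \cup R$. If $\{p_\nu\}$ escapes we get them
from Lemma \ref{approach}, and otherwise we use $p'_\nu = \theta p_\nu$. Then
$(p'_\nu, \theta q_\nu) \in R$, which completes the proof if
$\theta q_\nu \to \theta q$. Assume instead that $\{q_\nu\}$ escapes.
Proposition \ref{known}(d) implies
\begin{equation}\label{iterate}
R \ = \ g \cup \dots \cup g^n \cup (g^n \circ R) \qquad \text{for } n \in \N.
\end{equation}
With $n = n(q_\nu)$ this leaves two cases.

\emph{Case 1: each $q_\nu$ has an ancestor $z_\nu$ with
$(\theta p_\nu, z_\nu) \in R$.} With $j_\nu$ from Lemma \ref{approach}, the
pairs $(p'_\nu, g^{j_\nu} z_\nu) \in R$ converge to $(\theta p, \theta q)$.

\emph{Case 2: $q_\nu = g^{s_\nu}(\theta p_\nu)$ with
$1 \leq s_\nu \leq n(q_\nu)$.} Here $\theta p_\nu$ cannot be a fixed point
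outside $X$, and so $p_\nu \in X$. Hence $L(p_\nu) \leq L(q_\nu)$, and
$L(p) \leq L(q)$. Also $r(p_\nu)^2 \geq r(q_\nu)^2 - n(q_\nu) \to \infty$, so
that $\{p_\nu\}$ escapes. Applying $(*)$ to $p_\nu$ and then, if necessary, to
$q_\nu$, we find a single forward orbit of $g$ which contains an ancestor of
each. Lemma \ref{approach} provides points $p''_\nu \to \theta p$ and
$q''_\nu \to \theta q$ on this orbit. If $p''_\nu$ comes strictly before
$q''_\nu$ infinitely often, then $(\theta p, \theta q) \in R$. If not, then
eventually $\Phi(q''_\nu) \leq \Phi(p''_\nu)$, and so $L(q) \leq L(p)$. Then
$L(p) = L(q)$, and $\theta p = \theta q$ is a fixed point of $g$. Again
$(\theta p, \theta q) \in R$.
\epf

\subsection*{Proof of Theorem \ref{core}}
We first show that no pairs are lost. It suffices to treat those in the dense
sets $D_\G$ and $D_\CC$.

Let $(x,y) \in D_\G$, with its countable set $H \subset Y_0$. By Lemma
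\ref{closed}(b), $(\theta^* \G g)|H$ contains $\G(F|H)$. So $(x,y) \in \G g$.

Let $(x,y) \in D_\CC$, with its compact set $H \subset Y_0$. The relation
$R = (\theta^* \CC g)|H$ is closed and transitive and contains $F|H$. Hence
$(x,y) \in \CC R$. Suppose that $(x,y) \notin \CC g$, and choose $e$ on $Z$,
elementary for $g$, with $e(x) > 0$ and $e(y) < 1$. The closed sets
$$P_1 = \bigcap_{n \geq 0} g^n(e^{-1}(1)), \qquad
  P_0 = \bigcap_{n \geq 0} g^{-n}(e^{-1}(0))$$
satisfy $g(P_1) = P_1$ and $g^{-1}(P_0) \subset P_0$. Each equivalence class in
$|\CC g|$ is mapped onto itself, and on it $e$ is identically $0$ or
identically $1$. So $|\CC g| \subset P_0 \cup P_1$. By Lemma \ref{closed} the
sets
$$Q_1 = R(x) \cup (H \cap \theta^{-1}(P_1)), \qquad
  Q_0 = \{y\} \cup (H \cap \theta^{-1}(P_0))$$
are closed, and they cover $|R|$. The function $e \circ \theta$ does not
decrease along $R$, equals $1$ on $Q_1$ and is less than $1$ on $Q_0$. So the
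two sets are disjoint and $R$ misses $Q_1 \times Q_0$. By Lemma \ref{gap},
$(x,y) \notin (\CC R) \circ R$. Since also $(x,y) \notin R$, Proposition
\ref{known}(d) gives $(x,y) \notin \CC R$, a contradiction.

Now we show that no pairs are gained. Let $R$ be $\G g$ or $\CC g$, and let
$(x,y) \in R|X$. We may assume that $y \neq f^j x$ for all $j \geq 1$. By
Proposition \ref{known}(d), $(fx,y) \in R$. By (\ref{iterate}) with
$n = n(y) + 1$, there is $z \in Z$ such that $(fx,z) \in R$ and $gz$ is an
ancestor of $y$. From (\ref{ancestor}),
$$\Phi(z) \ \leq \ \Phi(gz) \ \leq \ L(y).$$

If $R = \G g$, then $L(fx) \leq \Phi(fx) \leq \Phi(z) \leq L(y)$. By Lemma
\ref{sequence}, $(fx,y) \in 1_Y \cup \G F$, and so $(x,y) \in \G F$.

If $R = \CC g$ and $(x,y) \notin \CC F$, then $(fx,y) \notin 1_Y \cup \CC F$.
Choose $i \in I$ with $L_i(fx) = 1$ and $L_i(y) = 0$. Then $\Phi_i(fx) = 1$ and
$\Phi_i(gz) = 0$. By (\ref{cut}), $e_i(fx) = 1$ and $e_i(z) = 0$. This is
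impossible because $e_i$ is elementary for $\CC g$.
\epf

{\bfseries Remark:} Every orbit of $g$ which never enters $X$ converges to a
fixed point. Along such an orbit the $X_*$ coordinate is $\infty$, the map
$\Phi$ is constant by Lemma \ref{slow}(c) and continuity, and each $e_i$ is
monotone.

\section{Compactifications for Maps}

{\bfseries Proof of Theorem \ref{maps}:} By (i) there are uniformly continuous
functions $v_n : X \to [0,1]$ equal to $1$ on $B_n$ and to $0$ off $B_{n+1}$.
If $u \in \B(X,\U)$, then $v_n \cdot (u \circ f) \in \B(X,\U)$. Indeed, two
sufficiently close points either both lie outside $B_{n+1}$, where the product
vanishes, or both lie in $B_{n+2}$, where it is uniformly continuous by (ii).
So there is a countable set $S \subset \B(X,\U)$ which distinguishes points
from closed sets, contains $S_f$ and the $v_n$, and is closed under the
operations $u \mapsto v_n \cdot (u \circ f)$. In the homeomorphism case we
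close under the same operations for $f^{-1}$. By Lemma \ref{family}, $Y = Y_S$
is a faithful, metrizable, uniform compactification.

Taking closures in $Y$, we have
$\ol{B_n} \subset \{v_n > 0\} \subset \ol{B_{n+1}}$. Hence
$X' = \bigcup_n \ol{B_n}$ is open in $Y$. For $u \in S$ the function
$u \circ f$ extends continuously to $\{v_n > 0\}$, as the quotient of two
members of $S$. So $f$ extends to a continuous map $f' : X' \to Y$, and
$f'(\ol{B_n}) \subset \ol{B_{n+1}}$. Thus $f'$ is a map on $X'$. In the
homeomorphism case $f^{-1}$ extends to its inverse. By (iii) the image of $f'$
is dense outside the compact set $\ol{B_1}$. Finally, $f$ and $f'$ have the
same closure in $Y \times Y$.

Apply Theorem \ref{core} to $f'$ and restrict its two equations to
$X \times X$. The resulting $Z$ is faithful for $f$. The inclusion of $B_n$ in
$Z$ is uniformly continuous because it factors through the compact set
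$\ol{B_n} \subset X'$.
\epf

For Corollary \ref{lc} take an exhaustion by compact sets with $B_1$ satisfying
(iii) and with $B_{n+1}^\circ$ containing $B_n$, $f(B_n)$ and, for a
homeomorphism, $f^{-1}(B_n)$. A neighborhood of a compact set is a uniform
neighborhood, and so (i) holds. Condition (ii) is automatic.

In the following examples $X$ is a subset of the plane and $\U$ is the
Euclidean uniformity.

\begin{exes}\label{examples} \begin{enumerate}
\item[(a)] There is an analytic diffeomorphism $f$ of $X = \R^2$ with
$|\CC_\U f| = \emptyset$ such that $X \times X \subset \CC g$ for every
continuous extension $g$ of $f$ to a uniform compactification.

\item[(b)] There is a homeomorphism $f$ of a Polish space $X$ with
$\A_\U f = X \times X$ such that $X \times X \not\subset \CC g$ for every
continuous extension $g$ of $f$ to any compactification.

\item[(c)] There are a map $f$ on a countable discrete space $X$ and a point
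$o \in |\A_\U f|$ such that $o \notin |\CC g|$ for every continuous extension
$g$ of $f$ to any compactification.
\end{enumerate} \end{exes}

Thus, if either (ii) or (iii) is omitted from Theorem \ref{maps}, it may be
impossible to obtain even one of the two equations (\ref{faithful}).
\vspace{.3cm}

\pf In each case let $Z$ be the compactification on which $g$ acts.

(a) Let $f(s,t) = (s + 2 + \sin(t^2), t)$. Each step increases $s$ by at least
$1$, and so no chain with jumps less than $1/2$ returns to its starting point.

If $(x,y) \in X \times X$ is not in $\CC g$, choose $e$ elementary for $g$ with
$e(x) > 0$ and $e(y) < 1$. Then $e(fx) = 1$ and $e(f^{-1}y) = 0$. Both $e$ and
$e \circ f$ are uniformly continuous on the plane. Choose $\delta > 0$ so that
$|a - b| \leq \delta$ implies $|e(a) - e(b)| < 1$. For such points, $e(a) = 1$
implies $e(fb) = 1$, and $e(a) = 0$ implies $e(f^{-1}b) = 0$. It follows that
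on every horizontal line $e$ takes the values $0$ and $1$, and so also $1/2$.

Let $t_n = \sqrt{2\pi n - \pi/2}$ and $t'_n = \sqrt{2 \pi n}$, so that
$t'_n - t_n \to 0$. Choose $s_n$ with $e(s_n,t_n) = 1/2$. We have
$$f(s_n - 1, t_n) = (s_n,t_n), \qquad f(s_n - 1, t'_n) = (s_n + 1, t'_n).$$
By uniform continuity of $e \circ f$, $e(s_n + 1, t'_n) \to 1/2$. But
$e(s_n + 1, t_n) = e(f(s_n,t_n)) = 1$, contradicting uniform continuity of $e$.

(b) Take two circles which meet in one point $p$, each with an irrational
rotation. Remove from each circle the full orbit of $p$, leaving sets $X_1$ and
$X_2$. Let $f$ act on the $G_\delta$ set $X = X_1 \cup X_2$ by the rotations.
Any orbit comes arbitrarily close to $p$, where we can jump to either circle
and then follow an orbit arbitrarily close to any given point of that circle.
So $\A_\U f = X \times X$.

Let $Z_i$ be the closure of $X_i$ in $Z$, so that $g(Z_i) \subset Z_i$. Since
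$X_2$ is closed in $X$, there is a nonempty open $V \subset X_1$ whose closure
$\ol V$ in $Z$ misses $Z_2$. By minimality of the rotation there is an $N$ such
that every point of $X_1$ enters $V$ within $N$ steps. So every point of $Z_1$
enters $\ol V$ within $N$ steps, and hence $Z_1 \cap Z_2 = \emptyset$. The two
sets are therefore clopen, and $\CC g$ misses $Z_1 \times Z_2$.

(c) Let $X = \{(n,0) : n \geq 0\} \cup \{(n,1/n) : n \geq 1\}$, with $n$ an
integer, and let $o = (0,0)$. Put $f(n,0) = (n+1,0)$ and $f(n,1/n) = o$. There
is a chain from $o$ to $o$ whose only nonzero jump is $1/n$, and so
$o \in |\A_\U f|$. The point $o$ is isolated in $X$ and is not in $f^2(X)$.
Hence it is not in the closure $g^2(Z)$ of $f^2(X)$. By Proposition
\ref{known}(d), $|\CC g| \subset g^2(Z)$.
\epf

\section{The Ma\~n\'e Relation}

In this section $X$ is compact, with a fixed compatible metric $d_0$ whose open
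balls are written $B(p,\delta)$. Let $\mathcal P$ be the set of continuous
pseudo-metrics on $X$. It is complete in the sup norm. For a relation $f$ on
$X$ let $f_0 = f \setminus 1_X$.

\begin{lem}\label{dense} If $(x,y) \in \CC f_0$ and $x \neq y$, then the set of
$d \in \mathcal P$ with $\ell^{f_0}_d(x,y) = 0$ is a dense $G_\delta$.
\end{lem}

\pf The function $d \mapsto \ell^{f_0}_d(x,y)$ is an infimum of continuous
functions, and so its zero set is a $G_\delta$. For density, let
$d \in \mathcal P$ and $\ep > 0$. Cover $X$ by nonempty open sets
$V_1, \dots, V_N$ of $d$ diameter less than $\ep$, with $x \in V_1$ and
$y \notin V_1$.

A \emph{labelling} is a function $c : D \to \{1,\dots,N\}$ on a finite set $D$
containing $x$, such that
\begin{itemize}
\item $c(x) = 1$, and $p \in V_{c(p)}$ for all $p \in D$;
\item for each $j \in c(D)$ other than $1$ there is a sequence
$(a_1,b_1),\dots,(a_n,b_n)$ in $f_0|D$ with $c(a_1) = 1$,
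$c(b_i) = c(a_{i+1})$ for $i < n$, and $c(b_n) = j$.
\end{itemize}
There is one with $D = \{x\}$. Choose a labelling which uses as many labels as
possible and let $U = \bigcup_{j \in c(D)} V_j$. Choose $\delta > 0$ so that
every ball of radius $\delta$ lies in some $V_j$, and so that
$B(p,\delta) \subset U$ for the finitely many $p \in D$.

We claim that $(a,b) \in f_0$ and $a \in U$ imply $B(b,\delta) \subset U$. This
is clear if $b \in D$, so assume $b \notin D$. If $a \notin D$, give it a label
$i \in c(D)$ with $a \in V_i$. Because $b \neq a$, the point $b$ still has no
label. Give it a label $j$ with $B(b,\delta) \subset V_j$. The result is a
labelling, since the sequence which leads to the label of $a$ (empty if that
label is $1$) can be followed by $(a,b)$. By maximality $j \in c(D)$, proving
the claim.

Applying the claim along a chain from $x$ to $y$ with $d_0$ jumps less than
$\delta$, we find that $y \in U$. So we may assume $y \in D$, and then
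$c(y) \neq 1$. The open sets $V_j \setminus \{p \in D : c(p) \neq j\}$ cover
$X$. Take a partition of unity $\{\phi_j\}$ subordinate to them, choose
$p_j \in V_j$, and define $d' \in \mathcal P$ by
$$d'(p,q) \ = \ \sup_{w \in X} \
  \Big| \sum_j (\phi_j(p) - \phi_j(q))\, d(p_j,w) \Big| .$$
Since $|\sum_j \phi_j(p) d(p_j,w) - d(p,w)| \leq \ep$, we have
$|d' - d| \leq 2\ep$. Points of $D$ with the same label are at $d'$ distance
$0$. So the sequence which leads to $c(y)$ is a chain from $x$ to $y$ all of
whose $d'$ jumps vanish.
\epf

{\bfseries Proof of Theorem \ref{mane}:} If a chain has more than one pair,
deleting a pair $(a,a)$ does not increase the sum of the jumps (compare
\cite[Proposition 3.6]{AW}). So every chain for $f$ reduces to a chain for
$f_0$ or to a single pair. Hence $\A_d f \subset \bar f \cup \CC f_0$ for every
compatible metric $d$.

The metrics in $\mathcal P$ are compatible, by compactness. They form a dense
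$G_\delta$: positivity on $\{d_0 \geq 1/n\}$ is an open condition, and
$d + \ep d_0$ is always a metric. Apply Lemma \ref{dense} to a countable dense
subset of $(\CC f_0) \setminus 1_X$. Since $\A_d f$ is closed, we obtain a
residual, and so nonempty, set of metrics $d$ for which $\A_d f$ contains
$(\CC f_0) \setminus 1_X$. It contains $\bar f$ in any case. Finally, let
$(x,x) \in \CC f_0 \setminus \bar f$. By Proposition \ref{known}(d) there is a
$z$ with $(x,z) \in \ol{f_0}$ and $(z,x) \in \CC f_0$. Necessarily $z \neq x$,
and so $(x,x) \in \A_d f$ by transitivity. For these metrics
$\A_d f = \bar f \cup \CC f_0$.
\epf

\begin{cor} Let $f$ be a closed relation on a second countable Hausdorff
uniform space $(X,\U)$, which need not be compact. There is a faithful,
metrizable, uniform compactification for which, in addition,
$$\W \bar f \cap (X \times X) \ = \ f \cup \CC_\U(f \setminus 1_X).$$
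\end{cor}

\pf By Theorem \ref{relations} choose $Y$ faithful for both $f$ and
$f \setminus 1_X$. Apply Theorem \ref{mane} to $f$ regarded as a relation on
$Y$, and intersect with $X \times X$.
\epf

\end{document}
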